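\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bT}{\mathbb{T}}
\DeclareMathOperator{\poly}{poly}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{co-NP}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\contractible}{\textsf{CONTRACTIBLE}}

\title{On the complexity of the word problem for 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

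\begin{document}

\begin{abstract}
We show that deciding whether a loop in a compact triangulated 3-manifold is contractible is in \coNP, assuming the quasi-Riemann hypothesis for Dedekind zeta functions, and that it is unconditionally in \PSPACE. The manifold is part of the input, and the loop may be given in compressed form. Under the same hypothesis, every essential loop is detected by a finite cover of at most exponential degree. Our certificates glue together mod $p$ representations of the geometric pieces of the manifold.
\end{abstract}

\maketitle

\section{Introduction}

Dehn's problem of deciding whether a loop is contractible can be solved in linear time on surfaces, and it is undecidable in 4-manifolds. It is decidable in 3-manifolds, by work of Waldhausen \cite{Wal} in the Haken case and by geometrization and Hempel's residual finiteness theorem \cite{Hem} in general; see \cite{AFWb} for a survey. This paper concerns the complexity of the 3-dimensional problem, which we call \contractible. The input is a triangulation of a compact connected 3-manifold $M$ with $t$ tetrahedra, together with a straight-line program of size $\ell$ describing a closed edge path $\gamma$. The question is whether $\gamma$ is null-homotopic. Ordinary edge paths are a special case, but a program of size $\ell$ can describe a path of length exponential in $\ell$.

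Good bounds are known when $\gamma$ lies in $\partial M$, because the loop theorem then applies. Colin de Verdi\`ere and Parsa \cite{CP} gave an exponential time algorithm for this case, and Chambers, Lazarus, de Mesmay and Parsa \cite{CLMP} showed that it is in \NP. One can also fix the group in advance: for instance, Holt, Lohrey and Schleimer \cite{HLS} solve the compressed word problem in any one hyperbolic group in polynomial time. The general problem is left open by these papers, and we have found no earlier bound that places it even in exponential time. We prove the following.

\begin{theorem} \label{thm:main}
Assuming QRH, the problem \contractible{} is in \coNP.
\end{theorem}

\begin{theorem} \label{thm:pspace}
The problem \contractible{} is in \PSPACE, unconditionally. In particular, it can be solved in time $2^{\poly(t+\ell)}$.
\end{theorem}

Here QRH is the \emph{quasi-Riemann hypothesis}: there is an $\epsilon>0$ such that no Dedekind zeta function has a zero with real part greater than $1-\epsilon$.

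\begin{remark}
QRH is implied by the generalized Riemann hypothesis. As reported in \cite{BS26}, Cureton and Thorner have communicated a Lean-formalized proof of it with $\epsilon=\frac1{32}$. Granting their proof, all of our results are unconditional. We use QRH once, to bound the size of a prime, and we display it as a hypothesis wherever it is needed.
\end{remark}

The same certificates give a form of Hempel's theorem which is uniform in the manifold.

\begin{theorem} \label{thm:cover}
Assume QRH. If $\gamma$ is not contractible, then $M$ has a cover of degree at most $2^{\poly(t+\ell)}$ in which some lift of $\gamma$ is not closed.
\end{theorem}

\begin{corollary} \label{cor:main}
Assuming QRH, we have the following.
\begin{enumerate}
\item \contractible{} is not \NP-hard unless $\NP=\coNP$.
\item Deciding whether a loop based on a component $\Sigma$ of $\partial M$ lies in the image of $\pi_1(\Sigma)$ is in \coNP.
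\item Deciding whether a one-vertex triangulation of a closed 3-manifold is essential, or strongly essential, in the sense of \cite{HRST} is in \NP.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim is immediate. For the second, let $G=\pi_1(M)$ and let $P$ be the image of $\pi_1(\Sigma)$. The double of $M$ along $\Sigma$ has fundamental group $G*_PG$, so a loop lies in $P$ exactly when it is homotopic there to its mirror image. For the third, a triangulation is essential if no edge is null-homotopic, and strongly essential if moreover no two edges are homotopic rel endpoints. These conditions say that each of $O(t^2)$ loops is not contractible.
\end{proof}

We do not show that \contractible{} is in \NP, and our method does not address this.

Our starting point is Baldwin and Sivek's work on torus and satellite knot recognition \cite{BS19}, which builds on Kuperberg's certificates of knottedness \cite{Kup}. They cut a knot exterior along JSJ tori of exponential weight, find a complex representation of a piece which witnesses the property they want, and then use Koiran's theorem \cite{Koi} to replace it with a representation over a small finite field. For them it is enough to look at one piece. A loop, however, may run through all of the pieces, and this causes two difficulties.

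The first is that we have no small matrix group to map into. Wise \cite{Wis} and Wu and Ye \cite{WY} recently completed the proof that 3-manifold groups are linear, but we know of no polynomial bound on the dimension in terms of $t$; a uniform bound is asked for in \cite[Problem~3.37(b)]{K3}. We instead embed $\pi_1(M)$ in an HNN extension of $GL_d(\C)$, with $d$ universal, over a fixed unipotent subgroup $U\cong\C^2$. Each gluing of tori becomes a $2\times2$ matrix, and these matrices can be reduced mod $p$ along with everything else. Matching peripheral subgroups mod $p$ is the idea behind \cite{Hem}.

The second difficulty is that one edge of the triangulation may cross the tori exponentially many times, so that its normal form involves exponentially many matrices. We use acylindricity to choose normal forms which cancel letter by letter, in the spirit of the canonical representatives of Rips and Sela \cite{RS}. The relations of $\pi_1(M)$ then become word equations together with a few short identities. Techniques of Plandowski and Rytter \cite{PR} and of Diekert, Guti\'errez and Hagenah \cite{DGH} let us compress the solution, so that only polynomially many matrices remain. We treat these matrices as the unknowns in Koiran's theorem. The verifier never sees a normal surface or a geometric structure: it only checks a homomorphism.

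\subsection*{Organization}
Section~\ref{sec:hnn} introduces compressed words and the HNN extensions. We construct representations of the geometric pieces in Section~\ref{sec:pieces}, and assemble them along normal spheres and tori in Section~\ref{sec:normal}. Section~\ref{sec:patterns} produces short certificates with complex entries. We reduce these mod $p$ in Section~\ref{sec:conp}, proving Theorems~\ref{thm:main} and~\ref{thm:pspace}, and we deduce Theorem~\ref{thm:cover} in Section~\ref{sec:covers}. All implied constants and polynomials are universal.

\section{Compressed words and HNN extensions} \label{sec:hnn}

A \emph{straight-line program} of size $\ell$ is a list of $\ell$ rules. Each rule defines a word to be empty, a single letter, or the concatenation of two previously defined words. The program describes the last of these words, which has length at most $2^\ell$. In a \emph{composition system}, a rule may also select a factor (a consecutive subword) of a previously defined word, with its endpoints written in binary. We use the following results of Plandowski and Hagenah; see \cite[Section~2]{Sch} for proofs.

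\begin{theorem} \label{thm:slp}
In polynomial time one can decide whether two straight-line programs describe the same word, and one can convert a composition system to a straight-line program for the same word.
\end{theorem}

We can also list the factors of length at most three of a compressed word in polynomial time, by keeping track of the first two and last two letters produced by each rule.

Let $d=178$, and for a field $k$ write $H(k)=GL_d(k)$. For $v=(a,b)\in k^2$ we set
\[ u(v)=\begin{pmatrix}1&2a&a^2\\0&1&a\\0&0&1\end{pmatrix}\oplus\begin{pmatrix}1&2b&b^2\\0&1&b\\0&0&1\end{pmatrix}\oplus I_{d-6}. \]
This is an injective homomorphism $k^2\to H(k)$, whose image we call $U$. A matrix $X$ lies in $U$ if and only if $X=u(X_{23},X_{56})$. Given $A=(A_1,\dots,A_m)\in GL_2(k)^m$, we define
\[ \Gamma_A(k)=\big\langle H(k),\ s_1,\dots,s_m,\ y_0,\dots,y_m \ \big|\ s_i^{-1}u(v)s_i=u(A_iv)\text{ for all } i \text{ and } v\in k^2\big\rangle. \]
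The $s_i^{\pm1}$ and $y_j^{\pm1}$ are the \emph{stable letters}. For a stable letter $\sigma$ we put $U_\sigma=U$ if $\sigma=s_i^{\pm1}$, and $U_\sigma=\{I\}$ otherwise. A word is \emph{alternating} if it has the form
\[ h_0\sigma_1h_1\cdots\sigma_Nh_N, \]
with each $h_j\in H(k)$ and each $\sigma_j$ a stable letter. A \emph{pinch} is a factor $\sigma^{-1}h\sigma$ with $h\in U_\sigma$. The relations allow us to replace a pinch by a single matrix.

\begin{lemma}[Britton's lemma {\cite[Section~IV.2]{LS}}] \label{lem:britton}
The group $H(k)$ injects into $\Gamma_A(k)$. An alternating word with at least one stable letter and no pinch is nontrivial in $\Gamma_A(k)$.
\end{lemma}

The group $\Gamma_A(k)$ acts without inversions on its Bass--Serre tree $\bT$ \cite{Ser}. The vertices are the cosets $fH(k)$, and an edge joins $fH(k)$ to $f\sigma H(k)$ for each $f$ and each stable letter $\sigma$. There is one orbit of edges for each $s_i$ and each $y_j$. An alternating word traces out a path in $\bT$, which backtracks exactly at the pinches.

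\section{Representations of geometric pieces} \label{sec:pieces}

We call a closed, orientable, irreducible 3-manifold \emph{geometric} if it is hyperbolic, Seifert fibered, or covered with degree at most two by a torus bundle. By geometrization (see \cite[Chapter~1]{AFWa}), any other closed, orientable, irreducible 3-manifold is cut by its JSJ tori into pieces of three types:
\begin{itemize}
\item[(H)] finite volume hyperbolic manifolds with cusps;
\item[(S)] Seifert fibered spaces with boundary, whose base orbifold has $\chi<0$;
\item[(K)] the twisted $I$-bundle over the Klein bottle.
\end{itemize}
No two pieces of type (K) are adjacent. By minimality of the decomposition, no Seifert fibrations of the pieces on the two sides of a JSJ torus have the same fiber slope on it.

\begin{lemma} \label{lem:closed}
If $Y$ is geometric, then $\pi_1(Y)$ embeds in $H(\C)$.
\end{lemma}

\begin{proof}
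If a subgroup of index $i$ embeds in $GL_j(\C)$, then the whole group embeds in $GL_{ij}(\C)$ by induction of representations. Hyperbolic groups $\pi_1(Y)$ embed in $PGL_2(\C)\subset GL_3(\C)$, and finite ones embed in $SO(4)$. A torus bundle group $\Z^2\rtimes_B\Z$ embeds in $GL_4(\C)$ by
\[ (v,j)\mapsto\begin{pmatrix}B^j&v\\0&1\end{pmatrix}\oplus(2^j). \]
A Seifert fibered space with Euclidean base is covered by a torus bundle with degree at most 12. This leaves Seifert fibered spaces with hyperbolic base. After passing to a cover of degree at most two, we have a central extension
\[ 1\to\Z\to\pi\to\Delta\to1 \]
of a cocompact Fuchsian group $\Delta\subset PSL_2(\R)$, and it suffices to embed $\pi$ in $GL_{89}(\C)$.

Let the base have genus $g$, cone orders $m_1,\dots,m_r$ and orbifold Euler characteristic $\chi$, so that $\chi\leq-\frac1{42}$. Let $\rho$ be the faithful representation of $\Delta$ on $V=\mathrm{Sym}^{86}(\C^2)$. The $i$th cone group fixes a subspace $V_i$ of dimension at most $86/m_i+1$. Computing the Euler characteristic of $H^*(\Delta;V)$ gives
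\[ \dim H^1(\Delta;V)\geq87(2g-2)+\sum_i(87-\dim V_i)\geq-86\chi+2g-2\geq\tfrac{86}{42}-2>0. \]
By Poincar\'e duality, the cup product $H^1(\Delta;V^*)\times H^1(\Delta;V)\to H^2(\Delta;\C)\cong\C$ is therefore onto. Now a pair of cocycles with values in $V^*$ and $V$ determines a group $E$ of block matrices
\[ \begin{pmatrix}1&\beta(x)&c\\0&\rho(x)&\alpha(x)\\0&0&1\end{pmatrix},\qquad x\in\Delta,\ c\in\C. \]
Here $\alpha$ is the cocycle with values in $V$, and $x\mapsto\beta(x)\rho(x)^{-1}$ is the other one. The group $E$ is a central extension of $\Delta$ by $\C$ with 2-cocycle $(x,x')\mapsto\beta(x)\alpha(x')$, which represents the cup product up to sign. We can thus choose the cocycles so that the class of $E$ is the image in $H^2(\Delta;\C)$ of the class of $\pi$. There is then a homomorphism $\pi\to E$ which restricts to the inclusion $\Z\subset\C$ and induces the identity on $\Delta$, and this is injective.
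\end{proof}

A Heisenberg block is also used in \cite{Wis} to absorb Euler numbers. For the pieces with boundary we need control of the peripheral subgroups as well.

\begin{lemma} \label{lem:bounded}
Let $Y$ have type \textup{(H)}, \textup{(S)} or \textup{(K)}. There is a faithful representation $\rho:\pi_1(Y)\to H(\C)$ with the following property. For the subgroup $P\cong\Z^2$ of each boundary torus, there is a $C\in H(\C)$ such that
\begin{enumerate}
\item $C^{-1}\rho(g)C\in U$ if and only if $g\in P$;
\item the homomorphism $\lambda:P\to\C^2$ given by $C^{-1}\rho(g)C=u(\lambda(g))$ extends to an isomorphism $P\otimes\C\to\C^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two copies of the adjoint representation, in a suitable basis, embed $PGL_2(\C)\times PGL_2(\C)$ in $H(\C)$ so that the pair of translations $(\zeta\mapsto\zeta+a,\ \zeta\mapsto\zeta+b)$ goes to $u(a,b)$. So it is enough to construct a suitable pair $(\rho_1,\rho_2)$ of actions by M\"obius transformations.

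In type (H), let $\rho_1$ be the holonomy and $\rho_2$ its complex conjugate. Once the cusp has been moved to $\infty$, the group $P$ is the full stabilizer of $\infty$, and $\lambda(P)$ consists of the pairs $(a,\bar a)$ with $a$ in a lattice in $\C$. These span $\C^2$.

In type (S), give the interior of the base a complete hyperbolic structure of finite area. Its holonomy defines $\rho_1:\pi_1(Y)\to PGL_2(\R)$, whose kernel is generated by the regular fiber $z$. Since $\partial Y\neq\emptyset$, there is a presentation
\[ \pi_1(Y)=\langle z,a_i,q_j\mid a_iza_i^{-1}=z^{\epsilon_i},\ [q_j,z]=1,\ q_j^{\alpha_j}=z^{\beta_j}\rangle \]
with $\epsilon_i=\pm1$. We let $\rho_2$ send $z$, $a_i$ and $q_j$ to the maps $\zeta+1$, $\epsilon_i\zeta$ and $\zeta+\beta_j/\alpha_j$. The pair is faithful, and $\rho_2(P)$ consists of translations because $P$ centralizes $z$. After conjugating $\rho_1$, the group $P$ is the full $\rho_1$-stabilizer of $\infty$ and acts by translations. We have $\lambda(z)=(0,1)$, while a curve which projects to the boundary circle has nonzero first coordinate.

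In type (K) we have $\pi_1(Y)=\langle a,b\mid aba^{-1}=b^{-1}\rangle$ and $P=\langle a^2,b\rangle$. We send $a$ to $(\zeta+1,-\zeta)$ and $b$ to $(\zeta,\zeta+1)$. This is faithful, the element $a^ib^j$ maps into $U$ exactly when $i$ is even, and $\lambda(a^2)=(2,0)$ and $\lambda(b)=(0,1)$.
\end{proof}

\section{Normal spheres and tori} \label{sec:normal}

In this section $M$ is closed, connected and orientable, and $\cT$ is a simplicial triangulation of $M$ with $t$ tetrahedra. We take a vertex of $\cT$ as the basepoint of $G=\pi_1(M)$. We need two known bounds on normal surfaces.

\begin{theorem} \label{thm:normal}
For $M$ and $\cT$ as above, the following hold.
\begin{enumerate}
\item There is a normal surface, consisting of $O(t)$ spheres and having at most $2^{O(t^2)}$ elementary disks, such that cutting $M$ along it and capping with balls produces irreducible manifolds.
\item If $M$ is irreducible, then its JSJ tori are isotopic to a normal surface with $O(t)$ components and at most $2^{O(t^2)}$ elementary disks.
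\end{enumerate}
\end{theorem}

For the first part, Jaco and Tollefson \cite[Theorem~5.2]{JT} show that the spheres can be taken to be vertex surfaces, which are bounded in \cite[Lemma~6.1]{HLP}; see also \cite[Section~14]{Lac}. The second part is due to Mijatovi\'c \cite[Proposition~2.4]{Mij}; see also \cite[Section~11]{Lac}. The bounds on the number of components are Kneser--Haken finiteness.

To combine the two parts, we must follow the edges of $\cT$ through the cutting. We do so using Lackenby's parallelity bundles \cite[Sections~9 and~11]{Lac}. Let $S$ be the union of the spheres in Theorem~\ref{thm:normal}(1) and the links of all vertices of $\cT$. Let $M'$ be the result of cutting $M$ along $S$ and discarding the balls around the vertices. The 1-skeleton of $\cT$ meets $M'$ in a collection of arcs, which we call \emph{segments}.

\begin{lemma} \label{lem:cut}
The manifold $M'$ has a triangulation with $O(t)$ tetrahedra in which every segment is homotopic, through arcs with ends on $\partial M'$, to an edge path of length $O(1)$.
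\end{lemma}

\begin{proof}
The handle structure dual to $\cT$ induces one on $M'$, with no 3-handles. The handles which lie between two parallel disks of $S$ form an $I$-bundle $\cB$ over a compact surface $\Sigma$. These include all of the 2-handles, so every segment is a fiber of $\cB$. The remaining handles are at most two 0-handles per tetrahedron and one 1-handle per face of $\cT$, each of bounded combinatorial type. They meet $\cB$ along its vertical boundary in $O(t)$ rectangles, which subdivide $\partial\Sigma$ into $O(t)$ arcs.

The horizontal boundary of $\cB$ lies in the $O(t)$ spheres of $\partial M'$. Hence $\Sigma$ has $O(t)$ components, and each is a sphere or a projective plane with some disks removed. The subdivision of $\partial\Sigma$ therefore extends to a decomposition of $\Sigma$ into $O(t)$ triangles. The prisms over these triangles and the remaining handles divide $M'$ into $O(t)$ cells of bounded type, and we subdivide twice barycentrically. The fiber over any vertex of $\Sigma$ is now an edge path of bounded length, and each segment can be slid through fibers to one of these.
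\end{proof}

\begin{proposition} \label{prop:surface}
There is a union $F\subset M$ of $O(t)$ disjoint spheres and incompressible tori, missing the vertices of $\cT$, with the following properties.
\begin{enumerate}
\item Cutting along the spheres and capping with balls gives irreducible manifolds, and the tori are the JSJ tori of those which are not geometric.
\item The basepoint lies in a component of $M\smallsetminus F$ which is a ball.
\item Each edge of $\cT$ is homotopic rel endpoints to a path which crosses $F$ at most $2^{O(t^2)}$ times.
\end{enumerate}
\end{proposition}

\begin{proof}
Cone off the boundary spheres in the triangulation of Lemma~\ref{lem:cut}. This triangulates a union of irreducible manifolds with $O(t)$ tetrahedra, and we apply Theorem~\ref{thm:normal}(2) to the components which are not geometric. The resulting tori miss the cone points, so we can push them radially out of the cones and into $M'$. We let $F$ be their union with $S$.

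Each segment, extended to the cone points at its ends, is homotopic to an edge path of bounded length, and this path meets the normal tori at most $2^{O(t^2)}$ times. An edge of $\cT$ consists of at most $2^{O(t^2)}$ segments and two arcs in the discarded balls. We replace each segment by its homotopic arc, joining consecutive ends by paths along the spheres. Multiplying the two bounds gives (3).
\end{proof}

The surface $F$ splits $G$ as a graph of groups. Let $T$ be the Bass--Serre tree, and let $o\in T$ be the base vertex, whose stabilizer is trivial by (2). The next lemma is well known; compare \cite{WZ}.

\begin{lemma} \label{lem:acyl}
No nontrivial element of $G$ fixes a geodesic path with five edges in $T$.
\end{lemma}

\begin{proof}
Suppose that $g\neq1$ fixes such a path. All five edges must come from tori. None of the four interior vertices has type (H), since distinct cusp subgroups meet trivially. At an interior vertex of type (S), the element $g$ lies in two distinct peripheral subgroups and hence is a power of the fiber. No two vertices of type (K) are adjacent, so there are two interior vertices of type (S) which are either adjacent or separated by one vertex of type (K).

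In the first case the two fibers have the same slope on the torus between them, which is impossible. In the second case, in the notation of Lemma~\ref{lem:bounded}, the two fibers are $z$ and $aza^{-1}$ for some primitive $z\in\langle a^2,b\rangle$. They have a common nontrivial power only if $z$ is $a^{\pm2}$ or $b^{\pm1}$. These are the fibers of the two Seifert fibrations of the piece of type (K), so this is impossible as well.
\end{proof}

\begin{proposition} \label{prop:embed}
For some $m=O(t)$ and $A\in GL_2(\C)^m$, there is an embedding $G\to\Gamma_A(\C)$ and an equivariant embedding of trees $T\to\bT$ which sends $o$ to the coset $H(\C)$. The image of $T$ contains no edge in the orbit corresponding to $y_0$.
\end{proposition}

\begin{proof}
Each vertex group $G_v$ has a faithful representation $\rho_v$ in $H(\C)$ by Lemma~\ref{lem:closed} or Lemma~\ref{lem:bounded}. For an oriented edge $e$ of the graph of groups, let $\bar e$ be its reverse, and let $i_e$ be the inclusion of the edge group into the group of the initial vertex of $e$. The elements of $G$ are represented by closed words $g_0e_1g_1\cdots e_Ng_N$, subject to $\bar e=e^{-1}$ and $e^{-1}i_e(c)e=i_{\bar e}(c)$.

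If $e$ is an orientation of the edge for the $i$th torus, then Lemma~\ref{lem:bounded} provides matrices $C_e,C_{\bar e}$ and homomorphisms $\lambda_e,\lambda_{\bar e}$ from the edge group to $\C^2$. By part (2) of that lemma, we have $\lambda_{\bar e}=A_i\lambda_e$ for some $A_i\in GL_2(\C)$. We set $\sigma_e=s_i$ and $\sigma_{\bar e}=s_i^{-1}$. For the $j$th sphere, with $j\geq1$, we set $C_e=C_{\bar e}=I$ and $\sigma_e=\sigma_{\bar e}^{-1}=y_j$. Any unused $A_i$ is the identity. The assignments
\[ g\mapsto\rho_v(g)\quad(g\in G_v),\qquad e\mapsto C_e\sigma_eC_{\bar e}^{-1} \]
respect the relations. They therefore define a homomorphism $G\to\Gamma_A(\C)$ and an equivariant map $T\to\bT$ which takes edges to edges.

A path of two edges in $T$ corresponds to a word $e'ge$. Its image backtracks only if $e'=\bar e$ and $C_e^{-1}\rho_v(g)C_e\in U_{\sigma_e}$. This forces $g$ into the image of $i_e$, by Lemma~\ref{lem:bounded}(1) for a torus and by faithfulness for a sphere, so the original path backtracks too. The map of trees is thus locally injective, and hence injective. Since $o$ has trivial stabilizer in $G$, the homomorphism is also injective.
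\end{proof}

\section{Certifying that loops are essential} \label{sec:patterns}

We now fix an input $(M,\gamma)$ and write $n=t+\ell$. We first simplify it in polynomial time. The double of $M$ retracts onto $M$, so we may assume that $M$ is closed. If $\gamma$ reverses orientation then it is essential, and we are done. Otherwise we lift it to the orientation cover, replacing each rule of its program by two rules, one for each lift. After subdividing, we are in the situation of Section~\ref{sec:normal}, with $\gamma$ based at the basepoint. The size of the input has grown by at most a constant factor.

We next write down a presentation of $G$ in which every relator has length three. We start with a generator $x_0$ and the relator $x_0x_0x_0^{-1}$, and we use $x_0$ in place of the empty word and of every edge in a maximal tree. Every other edge gives a generator, and every face gives a relator. Finally, every concatenation rule $X=YZ$ in the program for $\gamma$ gives a new generator $X$ and the relator $YZX^{-1}$. The presentation has size $O(n)$, and $\gamma$ is represented by a generator or its inverse, which we call $w$. By Proposition~\ref{prop:surface}(3), every generator $x$ satisfies
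\begin{equation} \label{eq:length}
d_T(o,xo)\leq2^{\poly(n)}.
\end{equation}
From now on $x$ and $x_i$ denote generators or their formal inverses.

\begin{definition}
A \emph{pattern} consists of the following data.
\begin{enumerate}
\item A list of stable letters $s_1^{\pm1},\dots,s_m^{\pm1},y_0^{\pm1},\dots,y_m^{\pm1}$, and a finite set $\Lambda$ of \emph{matrix symbols} with an involution $a\mapsto\bar a$. For a word $W$ in these letters, $\overline W$ is obtained by reversing $W$, inverting its stable letters, and applying the involution to its matrix symbols.
\item Straight-line programs for words $W(x)$, with $W(x^{-1})=\overline{W(x)}$. The word $W(w)$ must be alternating and contain a stable letter.
\item For each relator $x_1x_2x_3$, straight-line programs for words $b_1,b_2,b_3$, and words $c_1,c_2,c_3$ of length at most nine, satisfying the literal equalities
\begin{equation} \label{eq:tripod}
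W(x_1)=b_1c_1\overline{b_2},\qquad W(x_2)=b_2c_2\overline{b_3},\qquad W(x_3)=b_3c_3\overline{b_1}.
\end{equation}
\end{enumerate}
A \emph{realization} of the pattern over a field $k$ is a tuple $A\in GL_2(k)^m$ together with matrices $X_a\in H(k)$ for $a\in\Lambda$, such that $X_{\bar a}=X_a^{-1}$ and
\begin{itemize}
\item[(R1)] for each relator, $c_1c_2c_3$ is trivial in $\Gamma_A(k)$ when each $a$ is replaced by $X_a$;
\item[(R2)] if $\sigma^{-1}a\sigma$ is a factor of $W(w)$, then $X_a\notin U_\sigma$.
\end{itemize}
\end{definition}

\begin{proposition} \label{prop:sound}
If some pattern has a realization over some field $k$, then $\gamma$ is not contractible.
\end{proposition}

\begin{proof}
Send each $x$ to the value of $W(x)$ in $\Gamma_A(k)$. By \eqref{eq:tripod}, each relator goes to a conjugate of the corresponding $c_1c_2c_3$, so (R1) says that we have a homomorphism. The image of $w$ is nontrivial by (R2) and Lemma~\ref{lem:britton}.
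\end{proof}

The main step of the paper is the converse, with a bound on the size of the pattern.

\begin{theorem} \label{thm:pattern}
If $\gamma$ is not contractible, then there is a pattern of size $\poly(n)$ which has a realization over $\C$.
\end{theorem}

We regard $G$ as a subgroup of $\Gamma=\Gamma_A(\C)$ and $T$ as a subtree of $\bT$, as in Proposition~\ref{prop:embed}, and we write $H=H(\C)$. For the moment we use the elements of $H$ as matrix symbols, with inversion as the involution.

\begin{lemma} \label{lem:words}
There are alternating words $W(x)$ with no pinches, such that $W(x)$ represents $x$ in $\Gamma$ and $W(x^{-1})=\overline{W(x)}$. The word $W(x)$ has exactly $d_T(o,xo)$ stable letters, none of which is $y_0^{\pm1}$. Each relator admits a decomposition \eqref{eq:tripod} in which every $c_i$ is alternating with at most five matrices, and $c_1c_2c_3=1$ in $\Gamma$.
\end{lemma}

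\begin{proof}
A \emph{framing} of an edge of $\bT$ is a choice of coset representative at each of its endpoints, such that the two representatives $f,f'$ differ by a stable letter $f^{-1}f'$. This does not depend on an orientation of the edge. Every edge has a framing, and $\Gamma$ acts on framed edges by left multiplication.

A \emph{window} is a pair $(e,J)$, where $J$ is an unoriented geodesic path in $T$ which either has five edges or has an endpoint in $Go$, and $e$ is an edge of $J$. An element of $G$ which preserves a window fixes both ends of $e$, since there are no inversions, and so it fixes $J$ pointwise. It is then trivial, by Lemma~\ref{lem:acyl} or because $o$ has trivial stabilizer. Thus $G$ acts freely on windows, and we can assign a framing of $e$ to each window $(e,J)$ in a $G$-equivariant way.

Given $g,g'\in G$, let $e_1,\dots,e_N$ be the geodesic from $go$ to $g'o$. Each $e_j$ has a window, formed by those of $e_{j-2},\dots,e_{j+2}$ which exist. Let $f_j^-$ and $f_j^+=f_j^-\sigma_j$ be the resulting representatives at the start and end of $e_j$, and put $f_0^+=g$ and $f_{N+1}^-=g'$. Then $h_j=(f_j^+)^{-1}f_{j+1}^-$ lies in $H$, and we \emph{label} the geodesic by
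\[ h_0\sigma_1h_1\cdots\sigma_Nh_N. \]
This word telescopes to $g^{-1}g'$, and it has no pinch because the geodesic does not backtrack. By equivariance it depends only on $g^{-1}g'$. Exchanging $g$ and $g'$ replaces a label $W$ by $\overline W$. We let $W(x)$ be the label of the geodesic from $o$ to $xo$.

For a relator $x_1x_2x_3$, the geodesics joining $o$, $x_1o$ and $x_1x_2o$ in cyclic order are labeled by $W(x_1)$, $W(x_2)$ and $W(x_3)$. They form a possibly degenerate tripod, each leg of which is traversed by two of them in opposite directions. Consider a vertex on a leg, at distance at least three from the center. The windows of the edges of the leg at this vertex lie inside the leg, so they are the same for both geodesics. The two labels therefore have inverse matrices at this vertex and inverse stable letters on these edges. We let $b_i$ be the prefix of $W(x_i)$ which stops just before the first vertex at distance at most two from the center. Then \eqref{eq:tripod} holds, where $c_i$ runs over the at most five vertices of the $i$th geodesic which are within distance two of the center. Finally, $c_1c_2c_3$ is conjugate in $\Gamma$ to $x_1x_2x_3=1$.
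\end{proof}

These words may contain exponentially many different matrices. We will discard those which play no part in any of the identities $c_1c_2c_3=1$. This is modeled on the treatment of free intervals in \cite{DGH}.

A \emph{position} is a place in one of the words $W(x)$ which is occupied by a matrix. We identify the positions of $W(x^{-1})$ with those of $W(x)$ by reversal. A position is \emph{central} if it lies in $c_i$ in one of the decompositions \eqref{eq:tripod}. There are $O(n)$ central positions. Two positions are \emph{matched} if they correspond to each other in the factors $b_i$ and $\overline{b_i}$ of one of these decompositions. A position is \emph{anchored} if a chain of matchings, possibly empty, connects it to a central position, and it is \emph{free} otherwise.

Let $\iota$ be the alternating word
\[ \iota=I\cdot y_0\cdot(-I)\cdot y_0^{-1}\cdot I, \]
and note that $\bar\iota=\iota$. For each maximal run of consecutive free positions $j,\dots,j'$ in $W(x)$, we replace the factor $h_j\sigma_{j+1}\cdots\sigma_{j'}h_{j'}$ by $\iota$. We call the result $W'(x)$. It need not represent $x$ any more, but this will not matter.

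\begin{lemma} \label{lem:free}
The words $W'(x)$ are alternating, have no pinches, and satisfy $W'(x^{-1})=\overline{W'(x)}$. They satisfy equations of the form \eqref{eq:tripod} with new words $b_i'$ and the same words $c_i$. Altogether they contain $O(n)$ different matrices.
\end{lemma}

\begin{proof}
Any stable letter adjacent to an inserted copy of $\iota$ is an old one, and so differs from $y_0^{\pm1}$. The only new factor of the form $\sigma^{-1}h\sigma$ is thus $y_0(-I)y_0^{-1}$, which is not a pinch. The construction commutes with reversal because $\bar\iota=\iota$.

Fix a relator. Each $c_i$ contains at least one position, and all of its positions are anchored, so every maximal free run in $W(x_i)$ lies in $b_i$ or in $\overline{b_{i+1}}$, with indices mod 3. The matching between $b_i$ and $\overline{b_i}$ preserves freeness and adjacency. Each of these two factors is bounded on one side by an end of its word and on the other by a central position. Hence the matching takes maximal free runs to maximal free runs, and the replacements turn $b_i$ and $\overline{b_i}$ into $b_i'$ and $\overline{b_i'}$ for a single word $b_i'$.

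Matched positions carry the same matrix up to inversion. Every matrix in $W'(x)$ is therefore $\pm I$, or a matrix at a central position, or the inverse of one.
\end{proof}

We keep the names anchored and central for the surviving positions of the words $W'(x)$. The next argument is that of Plandowski and Rytter \cite{PR}, adapted to our setting.

\begin{lemma} \label{lem:compress}
Each $W'(x)$ is described by a straight-line program of size $\poly(n)$.
\end{lemma}

\begin{proof}
We claim that any factor $Z$ of length at least eight of one of these words has an occurrence, in some $W'(x)$, which covers a central position. The family of words is closed under reversal, so the claim for $Z$ is equivalent to the claim for $\overline Z$.

A factor with no anchored position lies within a copy of $\iota$ and the two adjacent stable letters, and so has length at most seven. Thus the given occurrence of $Z$ covers an anchored position $q$. We induct on the length of a shortest chain of matchings from $q$ to a central position. If $q$ is central we are done. Otherwise the first matching in the chain places $q$ in a prefix $b_i'$ or a suffix $\overline{b_i'}$ of its word, after a reversal if necessary. If $Z$ is not contained in this prefix or suffix, then it covers the adjacent letter, which is central. If it is contained there, then $\overline Z$ occurs in the matching suffix or prefix and covers the next position in the chain. This proves the claim.

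For each central position $q$, in each of the two orientations of its word, let $B(q,j)$ be the factor formed by all letters at distance at most $2^j$ from $q$. By the claim, every factor of length at most $2^j$ either has fewer than eight letters or is a factor of some $B(q,j)$. We write out the words $B(q,3)$ explicitly. For $j\geq3$, each $B(q,j+1)$ is a concatenation of at most five factors of length at most $2^j$. It can therefore be defined from the words $B(q',j)$ by $O(1)$ rules of a composition system. By \eqref{eq:length}, there is a $j=\poly(n)$ such that every $W'(x)$ has length at most $2^j$, and so is either short or a factor of some $B(q,j)$. We obtain composition systems of size $\poly(n)$, and we apply Theorem~\ref{thm:slp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
We take the words $W'(x)$, $b_i'$ and $c_i$, and we let $\Lambda$ contain one symbol for each matrix which occurs in them. The $b_i'$ are prefixes of the $W'(x_i)$, so they too have short programs by Theorem~\ref{thm:slp}. Since $w\neq1$ we have $wo\neq o$, and so $W(w)$ contains a stable letter. Then $W'(w)$ does as well, since it either equals $W(w)$ or contains $\iota$. We thus have a pattern of size $\poly(n)$. The tuple $A$ and the matrices themselves form a realization: (R1) holds by Lemma~\ref{lem:words}, and (R2) by Lemma~\ref{lem:free}.
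\end{proof}

\section{Contractibility is in co-NP} \label{sec:conp}

It remains to express realizations as points of a variety defined over $\Z$ and to reduce mod $p$. The following theorem is \cite[Theorem~3.3]{Kup}, based on \cite{Koi}. It is proved there under the generalized Riemann hypothesis, which enters only through \cite[Theorem~3.2]{Kup}. That input is deduced from QRH in \cite[Theorem~2.1]{BS26}.

\begin{theorem} \label{thm:modp}
Assume QRH. Suppose that a system of $\mu$ integer polynomial equations in $\nu$ variables, with degrees at most $\delta$ and coefficients at most $r$ in absolute value, has a complex solution. Then it has a solution over $\F_p$ for some prime $p$ with $\log p\leq\poly(\mu,\nu,\log\delta,\log r)$.
\end{theorem}

By a \emph{cancellation order} for a pattern we mean a choice, for each relator, of a way to delete all the stable letters of $c_1c_2c_3$ in inverse pairs. Each pair must have no remaining stable letter between its members when it is deleted. There are boundedly many choices for each relator.

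\begin{lemma} \label{lem:variety}
From a pattern and a cancellation order, we can construct in polynomial time a system of integer polynomial equations of bounded degree and with bounded coefficients. For any field $k$, the pattern has a realization over $k$ if and only if the system for some cancellation order has a solution over $k$.
\end{lemma}

\begin{proof}
The main unknowns are the entries of the matrices $X_a$ and of $2\times2$ matrices $A_i,B_i$. We impose $X_aX_{\bar a}=I$ and $A_iB_i=I$.

For (R1), we go through the pairs $\sigma^{-1},\sigma$ of each relator in the given order. Let $Y$ be the product of the matrices currently lying between the two letters. If $\sigma=y_j^{\pm1}$, we impose $Y=I$ and delete $\sigma^{-1}Y\sigma$. If $\sigma=s_i$ or $\sigma=s_i^{-1}$, we introduce a new pair of unknowns $v$, impose $Y=u(v)$, and replace $\sigma^{-1}Y\sigma$ by $u(A_iv)$ or $u(B_iv)$ respectively. At the end we require the product of the remaining matrices to be $I$. These equations imply (R1). Conversely, if (R1) holds then Lemma~\ref{lem:britton} lets us remove pinches until only the identity matrix is left, and this gives a cancellation order and a solution.

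For (R2), we list the factors $\sigma^{-1}a\sigma$ of $W(w)$. For each one we put $D=X_a-I$ if $\sigma=y_j^{\pm1}$, and
\[ D=X_a-u\big((X_a)_{23},(X_a)_{56}\big) \]
otherwise. The condition is that $D\neq0$. As in \cite{Kup,BS19}, we express this by the Rabinowitsch equation $\sum_{i,j}\tau_{ij}D_{ij}=1$ in new unknowns $\tau_{ij}$.

The degrees and coefficients are bounded because $d$ and the lengths of the $c_i$ are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After the reductions at the start of Section~\ref{sec:patterns}, a certificate that $\gamma$ is essential has three parts:
\begin{enumerate}
\item a pattern of size $\poly(n)$, with a cancellation order;
\item a prime $p$ with $\poly(n)$ digits;
\item a solution over $\F_p$ of the system in Lemma~\ref{lem:variety}.
\end{enumerate}
The verifier proceeds as follows:
\begin{enumerate}
\item It checks the equalities in the definition of a pattern by Theorem~\ref{thm:slp}. It checks the conditions on $W(w)$ by examining its end letters and its factors of length two.
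\item It tests that $p$ is prime \cite{AKS}.
\item It constructs the system and substitutes the proposed solution.
\end{enumerate}
Each step takes polynomial time. If all of them succeed, then the pattern has a realization over $\F_p$, so $\gamma$ is essential by Proposition~\ref{prop:sound}.

Conversely, suppose that $\gamma$ is essential. Theorem~\ref{thm:pattern} and Lemma~\ref{lem:variety} give a pattern and a cancellation order whose system has size $\poly(n)$ and a complex solution. Theorem~\ref{thm:modp} supplies the prime and the solution mod $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
By Proposition~\ref{prop:sound}, Theorem~\ref{thm:pattern} and Lemma~\ref{lem:variety}, the loop $\gamma$ is essential if and only if some pattern of size $\poly(n)$ and some cancellation order give a system with a complex solution. We can run through all of these choices in polynomial space. After separating real and imaginary parts, the solvability of each system is a question in the existential theory of the reals, which is in \PSPACE{} by Canny \cite{Can}.
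\end{proof}

\section{Finite covers detecting essential loops} \label{sec:covers}

A certificate maps $G$ to an HNN extension of a finite group. We turn this into an action on a finite set by the usual method of completing partial permutations.

\begin{lemma} \label{lem:action}
Let $W=h_0\sigma_1\cdots\sigma_Nh_N$ be an alternating word over $\F_p$ with $N\geq1$ and no pinch. Then $\Gamma_A(\F_p)$ acts on a set with at most $(N+1)p^{d^2}$ elements in such a way that $W$ acts nontrivially.
\end{lemma}

\begin{proof}
Let $H(\F_p)$ act on $\Omega=H(\F_p)\times\{0,\dots,N\}$ by right multiplication on the first factor. To extend the action, we need for each pair $\sigma^{\pm1}$ of stable letters a permutation $\sigma$ of $\Omega$ satisfying
\[ (\omega h)\sigma=(\omega\sigma)(\sigma^{-1}h\sigma)\qquad\text{for all }\omega\in\Omega,\ h\in U_\sigma. \]
The group $U_\sigma$ acts freely on $\Omega$, and conjugation by $\sigma$ is an automorphism of it. So such a permutation exists with any prescribed values on points in distinct $U_\sigma$-orbits, provided that those values also lie in distinct orbits.

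We prescribe $(h_{j-1},j-1)\sigma_j=(I,j)$ for $1\leq j\leq N$. The points at which $\sigma$ is prescribed are the $(h_j,j)$ with $\sigma_{j+1}=\sigma$ and the $(I,j)$ with $\sigma_j=\sigma^{-1}$. Two of these could share an orbit only if some $\sigma_jh_j\sigma_{j+1}$ were a pinch. The same argument for $\sigma^{-1}$ shows that the prescribed values lie in distinct orbits. The action therefore exists, and $W$ sends $(I,0)$ to $(h_N,N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
If $\gamma$ reverses orientation, then the orientation cover will do. Otherwise, we make the reductions of Section~\ref{sec:patterns} and take a certificate as in the proof of Theorem~\ref{thm:main}. It defines a homomorphism $G\to\Gamma_A(\F_p)$ with $p\leq2^{\poly(n)}$. The image of $w$ is an alternating word with no pinch, and this word has at most $2^{\poly(n)}$ stable letters because it has a program of size $\poly(n)$. Lemma~\ref{lem:action} gives an action of $G$ on a set of size at most $2^{\poly(n)}$ in which $w$ moves a point. The corresponding cover contains a lift of $\gamma$ which is not closed. Composing with the orientation cover at most doubles the degree, and we then restrict the cover from the double to the original manifold.
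\end{proof}

\end{document}
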